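\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}_k}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\bk}{\bar{k}}
\newcommand{\eB}{\textup{\'et},\mathrm{Br}}
\newcommand{\desc}{\mathrm{desc}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Extensions of torsors and the iterated descent obstruction}
\author{Claude}
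\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cao's theorem that the \'etale Brauer--Manin set of a smooth variety over a number field satisfies descent along every torsor under a linear group. The equality of the descent and iterated descent obstructions for quasi-projective varieties follows. The main step is geometric: the finite covers of a torsor, and its torsion cohomology in degree two, are killed by larger torsors over the same base.

\medskip
\noindent R\'esum\'e. On propose une preuve courte de la formule de descente de Cao pour l'ensemble de Brauer--Manin \'etale. Elle consiste \`a effacer les rev\^etements et la cohomologie de degr\'e deux d'un torseur par des torseurs plus grands de m\^eme base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth variety over a number field $k$. Two constructions give subsets of the adelic space $X(\A)$ that contain $X(k)$. Manin's uses the Brauer group. Descent, developed by Colliot-Th\'el\`ene and Sansuc and then by Harari and Skorobogatov \cite{HS02}, uses torsors under linear groups. Poonen \cite[\S 8.5]{Po} asked whether one gains anything by performing descent twice, and Cao \cite{C20,C23} proved that one does not. The purpose of this article is to give a simpler proof of Cao's results, in their full generality.

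\medskip

We first fix the definitions. For $B\subset \Br(X)$, let $X(\A)^B$ be the set of adelic points $(x_v)$ such that $\sum_v\mathrm{inv}_v\,\alpha(x_v)=0$ for all $\alpha\in B$. We write $X(\A)^{\Br}$ when $B=\Br(X)$. The twist of an $F$-torsor $f:Y\to X$ by a cocycle $\tau\in Z^1(k,F)$ is denoted by $f_\tau:Y_\tau\to X$. The \'etale Brauer--Manin set is
\begin{equation}\label{eq:etBr}
X(\A)^{\eB}:=\bigcap_{\substack{f:Y\xrightarrow{F}X\\ F\text{ finite}}}\ \bigcup_{\tau\in H^1(k,F)}f_\tau\big(Y_\tau(\A)^{\Br}\big).
\end{equation}
It is functorial in $X$, since torsors and Brauer classes can be pulled back.

\begin{thm}[{\cite[Thm.~1.1]{C20}}]\label{thm:main}
Let $Z$ be a smooth $k$-variety and $p:X\to Z$ a torsor under a linear $k$-group $G$, not necessarily connected. Then
$$Z(\A)^{\eB}=\bigcup_{\sigma\in H^1(k,G)}p_\sigma\big(X_\sigma(\A)^{\eB}\big).$$
\end{thm}

The case of a finite group goes back to Skorobogatov \cite[Thm.~1.1]{Sk09} when $Z$ is projective, and to Cao, Demarche and Xu \cite[Prop.~6.6]{CDX} when $Z$ is quasi-projective. Lv, Wu and Zhang \cite{LWZ} have recently extended the theorem to certain quotient stacks, by reduction to the case of varieties.

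Letting $f:Y\to X$ run over the torsors under all linear groups, one also sets
$$X(\A)^{\desc}:=\bigcap_f\bigcup_\sigma f_\sigma\big(Y_\sigma(\A)\big),\qquad
X(\A)^{\desc,\desc}:=\bigcap_f\bigcup_\sigma f_\sigma\big(Y_\sigma(\A)^{\desc}\big).$$
As in \cite{C20}, the answer to Poonen's question follows from Theorem \ref{thm:main} and the comparison theorem of \cite{D09,Sk09,CDX}.

\begin{thm}[{\cite[Thm.~1.2]{C20}}]\label{thm:iter}
If $X$ is smooth, quasi-projective and geometrically integral, then $X(\A)^{\desc,\desc}=X(\A)^{\desc}$.
\end{thm}

\medskip

Cao's proof keeps track of orthogonality to the invariant Brauer subgroup through several successive descents. We kill the Brauer classes instead, using the following notions.

\begin{defi}\label{def:ext}
A \emph{pair} $(G,X)$ consists of a linear group $G$ and a smooth affine variety $X$ with a left action of $G$. A morphism $(\psi,u):(G',X')\to(G,X)$ consists of a homomorphism $\psi:G'\to G$ and a $\psi$-equivariant morphism $u:X'\to X$.

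(1) Such a morphism is an \emph{extension} if $\psi$ is surjective and $u$ is a torsor under $\Ker(\psi)$.

(2) A morphism of varieties $u:X'\to X$ is \emph{$n$-trivial} if every finite \'etale cover of $X_{\bk}$ of degree at most $n$ splits completely over $X'_{\bk}$, and $u^*:H^2(X_{\bk},\mu_n)\to H^2(X'_{\bk},\mu_n)$ is zero.
\end{defi}

\begin{thm}\label{thm:key}
Let $Z$ be a smooth affine variety and $X\to Z$ a torsor under a linear group $G$, with $X$ geometrically connected. For every $n\geq1$ there is an $n$-trivial extension $(G',X')\to(G,X)$.
\end{thm}

The variety $X'$ is again a torsor \emph{over $Z$}, and $n$-triviality is a geometric property, so it survives twisting. We therefore never need to control the Brauer--Manin pairing on $X'$. It is enough to know that a point of $Z(\A)^{\eB}$ lifts to \emph{some} adelic point of a twist of any torsor over $Z$, on a geometrically connected component. Three successive extensions take care of all covers of degree at most $n$ and all their $n$-torsion Brauer classes. One passage to the limit then proves Theorem \ref{thm:main}.

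No result of \cite{C18} or \cite{C20} is used. In particular we need neither the invariant Brauer subgroup and its descent theory, nor universal $n$-torsion torsors, nor the \'etale K\"unneth formula, nor resolutions of tori. The main outside inputs are Borovoi's theorem on homogeneous spaces of $\SL_r$, the finiteness theorems of Borel and Borel--Serre, Gabber's theorem for affine schemes, and the Jouanolou--Thomason lemma. Each is stated where it is needed.

Several ideas come from earlier work. Cao \cite[\S 3]{C20} lifts group actions to finite covers, and shows that an $n$-torsion Brauer class becomes invariant on the maximal abelian cover of exponent $n$. Lemma \ref{lem:covers} and the first step of Lemma \ref{lem:H2} are topological counterparts of these two facts. Viewing a tower of torsors as a single torsor is the subject of \cite{HS05} and \cite{FIL}, and Weil restriction is used for this purpose in \cite{Sk09}. The use of $\PGL_m$-torsors to account for Brauer classes is in \cite{HS02}. Limit arguments similar to Proposition \ref{prop:limit} occur in \cite{St,Sk09,CDX,C20}.

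\medskip

The article is arranged as follows. In \S\ref{sec:ext} we give the formal properties of extensions, and in \S\ref{sec:key} we prove Theorem \ref{thm:key}. In \S\ref{sec:lift} we lift adelic points to twists. In \S\ref{sec:level} we approximate the set \eqref{eq:etBr} by sets of finite level. Theorems \ref{thm:main} and \ref{thm:iter} are proved in \S\ref{sec:proof}.

\bigskip

\textbf{Conventions and notation.}
The field $k$ is a number field, and $\bk$ is its algebraic closure in $\C$ for a fixed embedding $k\subset \C$. A variety is a separated scheme of finite type over a field. Cohomology is \'etale, and $\Br(X)=H^2(X,\Gm)$; this is a torsion group when $X$ is smooth. The identity component of a group $G$ is $G^0$. The word ``component'' means connected component.

Torsors are left torsors. The twist $X_\sigma$ is $X_{\bk}$ with the Galois action $\gamma*x=\sigma_\gamma\cdot\gamma(x)$. A twist of $X_\sigma$ is again a twist of $X$. A morphism $(\psi,u):(G',X')\to (G,X)$ of torsors over $Z$ and a cocycle $\sigma\in Z^1(k,G')$ give a morphism of torsors $X'_\sigma\to X_{\psi(\sigma)}$, equal to $u$ over $\bk$.

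If $X\to Z$ is a $G$-torsor with $Z$ smooth and geometrically connected, then $G(\bk)$ permutes the components of $X_{\bk}$ transitively. A geometrically connected component of $X$ is then a torsor over $Z$ under its stabilizer.

\section{Preliminaries on extensions}\label{sec:ext}

In this section the ground field is $k$ or $\bk$. The following facts are immediate from Definition \ref{def:ext}.

\begin{enumerate}
\item[(a)] Let $X\to Z$ be a $G$-torsor. The extensions of $(G,X)$ are exactly the morphisms $(G',X')\to(G,X)$ of torsors over $Z$ with $G'\to G$ surjective. In particular they can be composed.
\item[(b)] The pullback $(G_1\times_GG',\,X_1\times_XX')$ of an extension $(G',X')\to(G,X)$ along a morphism $(G_1,X_1)\to(G,X)$ is an extension of $(G_1,X_1)$, with the same kernel.
\item[(c)] Over $\bk$, let $(G',X')\to(G,X)$ be an extension with $X$ connected. Any component of $X'$, together with its stabilizer, is an extension of $(G,X)$. Indeed $\Ker(G'\to G)$ is transitive on the components of $X'$, so the stabilizer maps onto $G$.
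\end{enumerate}

\begin{lem}\label{lem:norm}
(1) Let $(G,X)$ be a pair over $\bk$ and $(H,Y)$ an extension of $(G^0,X)$. There is an extension $(G',X')$ of $(G,X)$ such that $X'\to X$ factors through $Y$.

(2) Let $(G,X)$ be a pair over $k$ and $(H,Y)$ an extension of $(G_{\bk},X_{\bk})$. There is an extension $(G',X')$ of $(G,X)$ such that $X'_{\bk}\to X_{\bk}$ factors through $Y$.
\end{lem}

\begin{proof}
(1) Let $g_1=1,g_2,\dots,g_m$ represent the cosets of $G^0$ in $G$. For $g\in G$, write $g_ig=h_ig_{\pi(i)}$ with $h_i\in G^0$ and $\pi\in\mathfrak S_m$. Then $g\mapsto((h_i)_i,\pi^{-1})$ is the usual embedding of $G$ in the wreath product $(G^0)^m\rtimes\mathfrak S_m$, where $((h_i)_i,\pi^{-1})$ acts on $X^m$ by $(x_i)_i\mapsto(h_ix_{\pi(i)})_i$. Together with $x\mapsto(g_ix)_i$, it defines the first arrow in
$$(G,X)\longrightarrow\big((G^0)^m\rtimes\mathfrak S_m,\ X^m\big)\longleftarrow\big(H^m\rtimes\mathfrak S_m,\ Y^m\big).$$
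The second arrow is an extension. Let $(G',X')$ be its pullback. The first projection $Y^m\to Y$ gives the factorization.

(2) The extension $(H,Y)$ is defined over a finite extension $L\subset\bk$ of $k$. Consider
$$(G,X)\longrightarrow(R_{L/k}G_L,\ R_{L/k}X_L)\longleftarrow(R_{L/k}H,\ R_{L/k}Y).$$
Over $\bk$, the first arrow is the diagonal and the second is the product of the conjugates of the given extension. So the second arrow is an extension, and we take its pullback. Projection to the factor indexed by the inclusion $L\subset \bk$ gives the factorization.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}

Until the last paragraph of this section, varieties are defined over $\bk$. We write $H_i$ for integral singular homology, and $H_i(V):=H_i(V(\C))$ for a smooth variety $V$. Put $\mu_\infty=\varinjlim\mu_n\cong\Q/\Z$.

We use the standard comparison theorems (\cite[XII.5.1, XIII.4.6]{SGA1}, \cite[III.3.12, VI.4.3]{Mi}). Finite \'etale covers of $V$ are equivalent to finite topological covers of $V(\C)$. In particular, a continuous lift of a morphism through a finite \'etale map is a morphism. The space $V(\C)$ has the homotopy type of a finite complex, and $H^i(V,\mu_\infty)=\Hom(H_i(V),\Q/\Z)$.

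\begin{lem}\label{lem:covers}
Let $(G,X)$ be a pair with $X$ connected. Every finite \'etale cover $f:Y\to X$ splits completely over some extension of $(G,X)$.
\end{lem}

\begin{proof}
We may assume that $Y$ is connected and Galois, with group $F$. By Lemma \ref{lem:norm}~(1) we may assume that $G$ is connected. Let $\widetilde G\to G(\C)$ be the universal covering group and $\Pi$ its kernel.

The map $\widetilde G\times Y(\C)\to X(\C)$, $(g,y)\mapsto g\cdot f(y)$, has a unique lift to $Y(\C)$ sending $(1,y)$ to $y$. By uniqueness of lifts, this is an action of $\widetilde G$ and it commutes with $F$. Hence $\Pi$ acts through a homomorphism $\theta$ from $\Pi$ to the centre of $F$. The group
$$H:=(\widetilde G\times F)/\{(a,\theta(a)^{-1}):a\in\Pi\}$$
acts on $Y(\C)$, and $H\to G(\C)$ is a finite covering with kernel $F$. Thus $H$ is a finite \'etale cover of $G$. Its multiplication, its inversion and its action on $Y$ are continuous lifts of morphisms, so they are algebraic. Therefore $(H,Y)$ is an extension of $(G,X)$, and it splits $f$.
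\end{proof}

If a Lie group $G$ acts on a space $X$, the action defines a bilinear product
$$H_1(G)\times H_1(X)\to H_2(G\times X)\to H_2(X),\qquad(a,c)\mapsto a\cdot c.$$
The next lemma is the analogue for principal bundles of Ganea's exact sequence \cite{Gan}.

\begin{lem}\label{lem:ganea}
Let $p:X\to Z$ be a principal bundle over a connected smooth manifold, under a connected Lie group $G$. Every element of $\Ker(H_2(X)\to H_2(Z))$ is a sum of products $a\cdot c$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the $1$-skeleton of a triangulation of $Z$. In the Serre spectral sequence, the quotient of $H_2(X)$ by the image of $H_2(p^{-1}\Sigma)$ is $E^\infty_{2,0}\subset E^2_{2,0}=H_2(Z)$. So the kernel is the image of $H_2(p^{-1}\Sigma)$. As $G$ is connected, the bundle is trivial over the graph $\Sigma$, and
$$H_2(p^{-1}\Sigma)=H_2(G\times\Sigma)=H_2(G)\oplus\big(H_1(G)\otimes H_1(\Sigma)\big).$$
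The second summand maps to sums of products. For the first, $\pi_2(G)=0$ by Cartan's theorem, so Hopf's theorem gives $H_2(G)=H_2(\pi_1(G))=\bigwedge^2\pi_1(G)$. Here $a\wedge b$ is the class of the torus $(s,t)\mapsto a(s)b(t)$. Its image in $H_2(X)$ is $a\cdot c$, where $c$ is the image of $b$ under an orbit map.
\end{proof}

\begin{lem}\label{lem:H2}
Let $X$ be a connected $G$-torsor over a smooth affine variety $Z$. Every class $\alpha\in H^2(X,\mu_n)$ vanishes on some extension of $(G,X)$.
\end{lem}

\begin{proof}
By (a) and (c) of \S\ref{sec:ext}, we may at any time replace $(G,X)$ by a component of an extension, and $\alpha$ by its pullback. Let $\alpha_\infty$ be the image of $\alpha$ in $H^2(X,\mu_\infty)=\Hom(H_2(X),\Q/\Z)$.

\emph{Step 1: we may assume that $\alpha_\infty$ comes from $Z_1:=X/G^0$.}
By Lemma \ref{lem:covers}, there is an extension $(\psi,u):(G',X')\to(G,X)$, with $X'$ connected, which splits the cover with group $H_1(X)/n$. Then $u_*H_1(X')\subset nH_1(X)$. For $a\in H_1(G'^0)$ and $c\in H_1(X')$ we get
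$$u_*(a\cdot c)=\psi_*(a)\cdot u_*(c)\in nH_2(X).$$
Since $n\alpha_\infty=0$, Lemma \ref{lem:ganea} shows that $u^*\alpha_\infty$ vanishes on the kernel of $H_2(X')\to H_2(X'/G'^0)$. As $\Q/\Z$ is divisible, $u^*\alpha_\infty$ comes from $X'/G'^0$. We replace $(G,X)$ by $(G',X')$.

\emph{Step 2: we may assume that $\alpha_\infty=0$.}
Say $\alpha_\infty$ comes from $\beta\in H^2(Z_1,\mu_N)$. The variety $Z_1$ is finite over $Z$, hence affine. By Gabber's theorem \cite[Ch.~II, Thm.~1]{Gab}, every torsion class in $H^2(-,\Gm)$ of an affine scheme is the class of an Azumaya algebra. So there is a $\PGL_m$-torsor $T\to Z_1$ whose boundary $\partial T\in H^2(Z_1,\mu_m)$ has the same image in $\Br(Z_1)$ as $\beta$. We may assume that $m$ divides $N$. By the Kummer sequence, $\beta-\partial T\in H^2(Z_1,\mu_N)$ is the boundary of a $\Gm$-torsor $T'\to Z_1$. A torsor becomes trivial over itself, so $\beta$ vanishes on $T\times_{Z_1}T'$. Thus
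$$\big(G^0\times\PGL_m\times\Gm,\ X\times_{Z_1}T\times_{Z_1}T'\big)$$
is an extension of $(G^0,X)$ killing $\alpha_\infty$. Lemma \ref{lem:norm}~(1) gives an extension of $(G,X)$ killing it.

\emph{Step 3.} Now $\alpha$ is the boundary of a class in $H^1(X,\mu_\infty)$, for the exact sequence $1\to\mu_n\to\mu_\infty\xrightarrow{n}\mu_\infty\to1$. This class dies on a finite \'etale cover, hence on an extension by Lemma \ref{lem:covers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The variety $X_{\bk}$ has finitely many \'etale covers of degree at most $n$, and $H^2(X_{\bk},\mu_n)$ is finite. We kill these covers and classes one after another by Lemmas \ref{lem:covers} and \ref{lem:H2}, passing to a component each time. This gives an $n$-trivial extension of $(G_{\bk},X_{\bk})$. Lemma \ref{lem:norm}~(2) gives one over $k$.
\end{proof}

\section{Lifting adelic points to a torsor}\label{sec:lift}

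From now on, varieties are defined over $k$. Proposition \ref{prop:lift} below is essentially known: it combines the inclusion $Z(\A)^{\eB}\subset Z(\A)^{\desc}$ of \cite{D09,CDX} with a lemma of Stoll \cite{St}. We give a direct proof through homogeneous spaces (compare \cite{Dem}). It rests on the following classical result.

\begin{thm}[Borovoi, Borovoi--Rudnick]\label{thm:bor}
If $B$ is a homogeneous space of $\SL_r$ with connected geometric stabilizers, then $B(\A)^{\Br}\subset\SL_r(\A)\cdot B(k)$.
\end{thm}

Indeed, if $B(\A)^{\Br}\neq\emptyset$ then $B(k)\neq\emptyset$ by \cite[Thm.~2.2]{Bo}, and the inclusion is then \cite[Thm.~3.3]{CTX}; see also \cite[Thm.~3.6]{BR}.

We also need two standard lemmas (compare \cite[Lem.~2.1]{CDX} and \cite[Prop.~3.3]{LX}).

\begin{lem}\label{lem:fibre}
Let $V$ be a smooth variety and $q:W\to V$ a Zariski locally trivial fibration whose fibre $E$ is $\SL_r$ or an affine space. Then $W(\A)\to V(\A)$ and $q^*:\Br(V)\to\Br(W)$ are surjective.
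\end{lem}

\begin{proof}
A finite trivializing open cover of $V$ spreads out over a ring of $S$-integers. A point with values in a local ring lies in one member of the cover, so it lifts. This proves the first assertion.

The variety $E_{\bk}$ is connected and $H^i(E_{\bk},\mu_n)=0$ for $i=1,2$. By smooth base change, $q_*\mu_n=\mu_n$ and $R^iq_*\mu_n=0$ for $i=1,2$. Hence $H^2(V,\mu_n)=H^2(W,\mu_n)$ for all $n$, and the Kummer sequence gives the second assertion.
\end{proof}

\begin{lem}\label{lem:comp}
Let $V$ be a smooth variety and $y\in V(\A)^{\Br}$. The points $y_v$, for $v$ not complex, lie on a single component of $V$, and this component is geometrically connected.
\end{lem}

\begin{proof}
Suppose that $y_v$ and $y_w$ lie on different components, with $v,w$ not complex. Let $a\in\Br(k)$ have invariant $1/2$ at $v$ and $w$, and $0$ elsewhere. The class equal to $a$ on the component of $y_v$, and to $0$ on the others, pairs with $y$ to $1/2$. This is a contradiction.

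So there is a single component, and its field of constants $L$ embeds in $k_v$ for every finite $v$. By Chebotarev's theorem, every element of $\mathrm{Gal}(\bk/k)$ fixes a point of $\Hom_k(L,\bk)$. The action on this finite set is transitive, so Jordan's lemma gives $L=k$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $Z$ be smooth, affine and geometrically connected, and let $z\in Z(\A)^{\eB}$. For every torsor $X\to Z$ under a linear group $G$, there are a twist $X_\sigma$ and a geometrically connected component $X_0\subset X_\sigma$ such that $z$ lifts to $X_0(\A)$.
\end{prop}

\begin{proof}
Embed $G$ in $\SL_r$ and put $F=G/G^0$. Let $G$ act on $\SL_r\times X$ by $g\cdot(s,x)=(sg^{-1},gx)$. Dividing the two projections by $G^0$ gives $F$-equivariant morphisms
$$Y:=X/G^0\ \longleftarrow\ W:=(\SL_r\times X)/G^0\ \longrightarrow\ B:=\SL_r/G^0.$$
The group $\SL_r$ acts on $W$ and $B$ by left translation, and this action commutes with that of $F$.

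Since $Y\to Z$ is an $F$-torsor, $z$ lifts to some $y\in Y_\tau(\A)^{\Br}$ with $\tau\in Z^1(k,F)$. Twisting by $\tau$, we get an $\SL_r$-torsor $W_\tau\to Y_\tau$ and an $\SL_r$-equivariant morphism $\phi:W_\tau\to B_\tau$. Here $B_\tau$ is a homogeneous space of $\SL_r$ with geometric stabilizer $G^0_{\bk}$.

Torsors under $\SL_r$ are Zariski locally trivial, so $y$ lifts to some $w\in W_\tau(\A)^{\Br}$ by Lemma \ref{lem:fibre}. By Theorem \ref{thm:bor}, $\phi(w)=s\cdot b$ with $s\in\SL_r(\A)$ and $b\in B_\tau(k)$. Then $s^{-1}w$ is an adelic point of $\phi^{-1}(b)$ above $y$.

Choose $s_0\in\SL_r(\bk)$ above $b$. The rationality of $b$ means that $\sigma_\gamma:=s_0^{-1}\gamma(s_0)$ is a cocycle in $G(\bk)$ lifting $\tau$. The map $x\mapsto[s_0,x]$ identifies $X_\sigma$ with $\phi^{-1}(b)$ over $Y_\tau$, because
$$\gamma*[s_0,x]=[\gamma(s_0)\sigma_\gamma^{-1},\,\sigma_\gamma\gamma(x)]=[s_0,\,\sigma_\gamma\gamma(x)].$$
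Thus $y$ lifts to $X_\sigma(\A)$.

Let $X_0\subset X_\sigma$ be the preimage of the component of $Y_\tau$ given by Lemma \ref{lem:comp}. It is geometrically connected, since $G^0$ is connected, and it contains the non-complex coordinates of our lift of $z$. As $X_0\to Z$ is surjective, the complex coordinates can be chosen in $X_0$ too.
\end{proof}

\section{The \'etale Brauer--Manin set at finite level}\label{sec:level}

For a smooth variety $X$ and an integer $n\geq1$, put
$$X(\A)^{(n)}:=\bigcap_{\substack{f:Y\xrightarrow{F}X\\ \#F(\bk)\leq n}}\ \bigcup_{\tau\in H^1(k,F)}f_\tau\big(Y_\tau(\A)^{\Br(Y_\tau)[n]}\big).$$
This set is functorial in $X$, and $X(\A)^{(m)}\subset X(\A)^{(n)}$ when $n$ divides $m$. We first produce points in it, and then let $n$ grow.

\begin{lem}\label{lem:three}
Let $X_3\to X_2\to X_1\to X$ be three $n$-trivial morphisms of smooth varieties, with $X_1,X_2,X_3$ geometrically connected. Then $X_3(\A)$ maps into $X(\A)^{(n)}$.
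\end{lem}

\begin{proof}
Let $Y\to X$ be an $F$-torsor with $\#F(\bk)\leq n$. Over $\bk$, the morphism $X_1\to X$ has a lift $h$ to $Y$. Since $X_{1,\bk}$ is connected, the Galois conjugates of $h$ are of the form $\gamma(h)=\tau_\gamma^{-1}h$ with $\tau\in Z^1(k,F)$. So $h$ defines a $k$-morphism $X_1\to Y_\tau$ over $X$.

Take a class in $\Br(Y_\tau)[n]$, lift it to $H^2(Y_\tau,\mu_n)$, and let $\alpha_i$ be its pullback to $X_i$. The Hochschild--Serre spectral sequence gives compatible exact sequences
$$H^2(k,\mu_n)\to\Ker\big[H^2(X_i,\mu_n)\to H^2(X_{i,\bk},\mu_n)\big]\to H^1\big(k,H^1(X_{i,\bk},\mu_n)\big).$$
As $X_2\to X_1$ is $n$-trivial, $\alpha_2$ lies in the middle group. As $X_3\to X_2$ is $n$-trivial, the map $H^1(X_{2,\bk},\mu_n)\to H^1(X_{3,\bk},\mu_n)$ is zero. Hence $\alpha_3$ comes from $H^2(k,\mu_n)$. By the reciprocity law, the image of $X_3(\A)$ in $Y_\tau(\A)$ is orthogonal to $\Br(Y_\tau)[n]$.
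\end{proof}

For the limit we use two finiteness theorems, valid for every linear $k$-group $G$. Put $k_\infty=k\otimes_\Q\mathbb R$, and let $G(k_\infty)^+$ be the identity component of the Lie group $G(k_\infty)$.
\begin{enumerate}
\item[(F1)] The fibres of $H^1(k,G)\to\prod_vH^1(k_v,G)$ are finite (Borel--Serre; see \cite[\S III.4.6]{Se}).
\item[(F2)] There is a compact set $C\subset G(\A)$ such that $G(\A)=G(k)\cdot G(k_\infty)^+\cdot C$. This is the finiteness of the class number of $G$ \cite[Thm.~5.1]{B63}, together with the fact that $G(k_\infty)$ has finitely many components.
\end{enumerate}

\begin{prop}\label{prop:limit}
Let $X\to Z$ be a torsor under a linear group $G$, with $Z$ smooth, and let $z\in Z(\A)$. Suppose that for every $n$ there is a $\sigma$ such that $z$ lifts to $X_\sigma(\A)^{(n)}$. Then there is a $\sigma$ such that $z$ lifts to $X_\sigma(\A)^{\eB}$.
\end{prop}

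\begin{proof}
The classes $\sigma$ for which $z$ lifts to $X_\sigma(\A)$ all have the same localizations, so by (F1) they are finite in number. The sets $X_\sigma(\A)^{(n!)}$ decrease with $n$, so one $\sigma$ works for all $n$. We replace $(G,X)$ by this twist, and choose $x_n\in X(\A)^{(n!)}$ above $z$. All these points lie in $G(\A)\cdot x_1$.

The set $X(\A)^{(n)}$ is stable under $G(k)$, by functoriality. It is also stable under $G(k_\infty)^+$. Indeed, at an archimedean place, paths lift through finite \'etale maps, and the value of a Brauer class is constant along a path. By (F2), we may therefore choose all the $x_n$ in one compact set $D\subset X(\A)$. Passing to a subsequence, we may assume that they converge to a point $x$, which lies above $z$.

We show that $x\in X(\A)^{\eB}$. Let $f:Y\to X$ be a torsor under a finite group $F$. For large $n$ we have $x_n=f_{\tau_n}(y_n)$, with $y_n\in Y_{\tau_n}(\A)$ orthogonal to $\Br(Y_{\tau_n})[n!]$. There is a finite set $S$ of places outside which $f$ extends to a finite \'etale torsor over a model of $X$ and all points of $D$ are integral. The classes $\tau_n$ are then unramified outside $S$, so by Hermite's theorem they are finite in number. Passing to a further subsequence, we may assume that $\tau_n=\tau$ is constant.

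The finite morphism $f_\tau$ induces a proper map on adelic points \cite[Prop.~4.4]{Con}. So a subsequence of $(y_n)$ converges to a point $y\in Y_\tau(\A)$, and $f_\tau(y)=x$. Each class in $\Br(Y_\tau)$ is torsion, hence orthogonal to $y_n$ for large $n$. By continuity it is orthogonal to $y$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:iter}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inclusion $\supset$ holds by functoriality. Let $z\in Z(\A)^{\eB}$.

\emph{Reduction to $Z$ geometrically connected.}
Membership in either side of the formula does not depend on the complex coordinates, because torsors are surjective on $\C$-points and $\Br(\C)=0$. By Lemma \ref{lem:comp}, we may thus assume that $z\in Z_0(\A)$ for a geometrically connected component $Z_0$ of $Z$. Torsors and Brauer classes extend trivially from an open and closed subset, so $z\in Z_0(\A)^{\eB}$. By functoriality we may replace $Z$ by $Z_0$.

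\emph{Reduction to $Z$ affine.}
A smooth separated variety has an ample family of line bundles. So the Jouanolou--Thomason lemma \cite[Prop.~4.4]{We} provides a Zariski locally trivial fibration in affine spaces $Z'\to Z$ with $Z'$ affine. By Lemma \ref{lem:fibre}, $z$ lifts to some $z'\in Z'(\A)$.

The map $Z'(\C)\to Z(\C)$ is a homotopy equivalence. Hence $Z'$ and $Z$ have the same geometric fundamental group, and so the same \'etale fundamental group. Every torsor over $Z'$ under a finite group is therefore of the form $Y\times_ZZ'$, for a torsor $Y\to Z$. If $y\in Y_\tau(\A)^{\Br}$ lifts $z$, then $(y,z')\in(Y_\tau\times_ZZ')(\A)^{\Br}$ by Lemma \ref{lem:fibre}. Thus $z'\in Z'(\A)^{\eB}$. By functoriality, it suffices to treat $z'$ and the torsor $X\times_ZZ'\to Z'$.

\emph{The case where $Z$ is affine and geometrically connected.}
Fix $n\geq1$. We claim that for every $j\geq0$ there are a cocycle $\sigma\in Z^1(k,G)$ and a chain of morphisms of torsors over $Z$ under linear groups
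$$X_j\to\dots\to X_1\to X_0\to X_\sigma$$
in which each $X_i$ is geometrically connected, each $X_{i+1}\to X_i$ is $n$-trivial, and $z$ lifts to $X_j(\A)$.

For $j=0$ this is Proposition \ref{prop:lift}. Given such a chain, Theorem \ref{thm:key} provides an $n$-trivial extension $X'\to X_j$. Applying Proposition \ref{prop:lift} to the torsor $X'\to Z$, we get a twist $X'_{\sigma'}$ and a geometrically connected component $X_{j+1}\subset X'_{\sigma'}$ to which $z$ lifts. Twist every term of the old chain by the image of $\sigma'$. This changes nothing over $\bk$, and the last term is still a twist of $X$. Placing $X_{j+1}$ at the head of the twisted chain proves the claim.

Take $j=3$. By Lemma \ref{lem:three}, applied to $X_3\to X_2\to X_1\to X_\sigma$, the point $z$ lifts to $X_\sigma(\A)^{(n)}$. Since $n$ was arbitrary, Proposition \ref{prop:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
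Theorem \ref{thm:main} gives $V(\A)^{\eB}\subset V(\A)^{\desc}$ for every smooth variety $V$. Using this for the twists of each torsor over $X$, and applying Theorem \ref{thm:main} again, we obtain
$$X(\A)^{\eB}\subset X(\A)^{\desc,\desc}\subset X(\A)^{\desc}.$$
For $X$ smooth, quasi-projective and geometrically integral, the two outer sets are equal by \cite[Thm.~1.5]{CDX}.
\end{proof}

\end{document}
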